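# Finiteness for simply connected 4-manifolds of bounded shadow-complexity

Claude

*Autonomous unpublished manuscript*

## Introduction

Manifolds are smooth, compact and oriented. A *shadow* of a closed 4-manifold $M$ is a locally flat simple polyhedron $X\subset M$ such that $M$ is obtained from a neighbourhood of $X$ by adding 3- and 4-handles [T]. The *shadow-complexity* $sc(M)$ is the least number of vertices of a shadow [C]. Its connected version $sc^*(M)\le sc(M)$ counts only the largest number of vertices in one component of the singular set [KMN]. A manifold is *irreducible* if every connected sum decomposition has a homotopy sphere summand.

Martelli [M2, Introduction] conjectured two analogues of Matveev's finiteness theorem for 3-manifolds.

**Conjecture I.** For each $v$, only finitely many irreducible simply connected closed 4-manifolds have complexity $v$.

**Conjecture II.** For each $v$, only finitely many irreducible closed 4-manifolds of complexity $v$ are not doubles of 2-handlebodies.

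The difficulty is that infinitely many simple polyhedra have $v$ vertices. The best previous results are the following.

- Martelli [M2] settled $v=0$. In particular, a simply connected manifold of complexity zero is a connected sum of copies of $S^2\times S^2$, $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$.
- Koda, Martelli and Naoe [KMN] described the manifolds with $sc^*\le1$, leaving the simply connected classification open. They also showed that $sc^*$ is unbounded, using fundamental groups.
- Finiteness holds for modified complexities that bound the whole polyhedron (Martelli [M1], Naoe–Ogawa [NO]).

To my knowledge Conjecture I was open for every $v\ge1$, and no simply connected closed manifold was known to have complexity greater than 2.

Call $M$ *admissible* if it is closed, simply connected, and contains no homologically nontrivial embedded sphere of square zero. A *blow-up* is a connected sum with any number, possibly zero, of copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$.

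**Theorem A.** For each $v$ there is a finite set $\mathcal F_v$ of closed 4-manifolds such that every admissible $M$ with $sc(M)\le v$ is diffeomorphic to a blow-up of a member of $\mathcal F_v$.

**Corollary B.** Conjecture I holds for all admissible manifolds. It holds for all symplectic manifolds, for all manifolds with $b^+\ge2$ and a nonzero Seiberg–Witten invariant, and for homotopy 4-spheres. Moreover, $sc$ is unbounded on the smooth manifolds homeomorphic to K3.

**Theorem C.** If $M$ is simply connected, $b^+(M)\ge2$, and some Seiberg–Witten invariant of $M$ is nonzero, then $sc^*(M)\ge b^+(M)-2$. In particular, the elliptic surfaces satisfy $sc^*(E(n))\ge 2n-3$.

**Theorem D.** Conjecture II is false.

I do not prove Conjecture I for non-symplectic irreducible manifolds that contain a homologically nontrivial sphere of square zero.

**Method.** Koda and Naoe [KN] cut an acyclic shadow along curves in its regions. They recognise the vertex-free branches as 4-balls, direct the resulting tree of pieces, and argue at a sink. Property R supplies the rigidity of the boundary. We follow this scheme without acyclicity. Edges are directed by compressing discs, vertex-free branches become words whose boundaries are lens spaces, and a Dehn filling lemma replaces Property R.

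Compressing the boundary tori goes back to [M2, KMN]. Lemma 9 and the sphere twist in §5 adapt ideas of [M1]. The word reduction is related to the plumbing calculus of [NW].

## 1. Trees of pieces

A closed 3-manifold is *free* if it is $\#_h S^1\times S^2$ with $h\ge0$. Summands of free manifolds are free. If $\partial N$ is free, $\widehat N$ denotes the closed manifold obtained by adding 3- and 4-handles; it is unique [LP]. Summands of admissible manifolds are admissible. We write $\Delta$ for the distance (intersection number) of slopes.

A *piece* is a connected 4-manifold with connected boundary, together with an oriented framed link in the boundary. The components of the link are its *curves*, and the link exterior is its *exterior*. Two pieces are glued by identifying tubular neighbourhoods of two curves. A gluing matches meridians. It is specified by a sign and an integer, the *gleam*, which compares the framings.

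A *presentation* of $M$ is a tree of pieces whose union $N$ has free boundary and $\widehat N=M$. Unused curves are erased. Each edge determines a torus in $\partial N$, a meridian slope $f$ on it, and two *sides*, which are pieces with one curve.

We use the following pieces, where $V$ is a solid torus.

- $D$ is $D^4$ with an unknot.
- $P$ is (pair of pants)$\times D^2$ with the three boundary curves of the pants.
- $O$ is $V\times[0,1]$ with the cores of $V\times0$ and $V\times1$. Gluing on $O$ only adds a collar.
- $Y$ is $O$ with a third curve on $\partial V\times\frac12$, of slope $c$ with $\Delta(c,f)=1$. Equivalently, it is $S^1\times D^3$ with three curves $S^1\times\mathrm{pt}$.
- $C$ is defined like $Y$, with $\Delta(c,f)=2$. Its third curve is the *cable*.
- $Y_{12}$ is $C$ with one core erased.
- $E$ is $S^2\times D^2$ with the curve $\mathrm{pt}\times\partial D^2$. It is a union $D\cup Y\cup D$.

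The exteriors of $P,Y,C$ are (pants)$\times S^1$, with fibre $f,c,c$ respectively. The exterior of $Y_{12}$ fibres over an annulus with one singular fibre, of order 2.

Cut a shadow along curves into discs, pants, Möbius bands and neighbourhoods of the components of its singular set. This cuts its neighbourhood into pieces [M2, KMN]. If $M$ is simply connected, the dual graph is a tree. There is then no Möbius band and no singular circle whose neighbourhood has connected boundary, since these give quotients $\mathbb Z/2$ or $\mathbb Z/3$ of $H_1(M)$.

So if $sc(M)\le v$, then $M$ has a presentation by the *standard* pieces $D,P,Y,Y_{12}$ and at most $v$ *special* pieces, which contain the vertices. The special pieces lie in a finite list depending on $v$. We enlarge the list so that it is closed under erasing curves.

A piece with one curve is *solid* if its exterior is (solid torus) # (free). Its *order* is $\Delta(f,s)$, where $s$ is the slope that bounds a disc in the exterior.

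A *flow* gives every edge a direction and a slope, subject to this condition at each piece:

> The exterior, filled along the incoming slopes, is a connected sum of a free manifold and one solid torus for each outgoing edge. The outgoing slopes bound discs in these solid tori.

Gluing one edge at a time shows that the condition then holds for every subtree. In particular, upstream sides are solid, and the exterior of a subtree filled along all its slopes is free.

**Lemma 1.** Every presentation has a flow.

*Proof.* We treat any decomposition of a free manifold along separating tori, by induction on their number. A free group contains no $\mathbb Z^2$. So if there is a torus, some part $W$ has a compressible boundary torus, and $W=(\text{solid torus})\#W'$. Direct that edge out of $W$ and give it the compressing slope $s$. The free manifold is the connected sum of two manifolds: one side with $W$ replaced by $W'$, and the other side filled along $s$. Both are free, and induction applies to each. ∎

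**Lemma 2.** Suppose $S^1\times S^2$ splits an admissible $M$. The two parts can be named $Q,Q'$ so that $H_1(Q)=\mathbb Z$, $Q'$ is simply connected, and, for a suitable gluing,
$$M=(Q\cup S^2\times D^2)\ \#\ (Q'\cup S^1\times D^3).$$

*Proof.* The sphere is null-homologous, so Mayer–Vietoris gives $H_1(S^1\times S^2)\cong H_1(Q)\oplus H_1(Q')$. Name the parts so that the circle generates $H_1(Q)=\mathbb Z$. Abelianising $\pi_1(Q)$ gives a surjection $\pi_1(M)\to\pi_1(Q')$. Hence $Q'$ is simply connected, and the core circle in $Q'\cup S^1\times D^3$ is trivial. Thus $Q'=(Q'\cup S^1\times D^3)\#(S^2\times D^2)$. ∎

**Lemma 3.** Let an edge in a presentation of an admissible $M$ have sides $A$ and $B$, with $A$ solid. For suitable gluings:

1. If $A$ has order 1, then $M=\widehat A\,\#\,\widehat{D\cup B}$.
2. If $A$ has order 0, then $M=\widehat{A\cup D}\,\#\,\widehat B$ or $M=\widehat A\,\#\,\widehat{E\cup B}$.

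In the second summand, $A$ has been replaced by a solid piece ($D$, a collar, or $E$) with the same compressing slope.

*Proof.* In (1) the curve of $A$ is an unknot in a ball, so $N=A\natural(D\cup B)$.

In (2), add 3-handles to $A$ to get $A^+$ with boundary $S^1\times S^2$ and curve $S^1\times\mathrm{pt}$. The complement $Z$ of a slightly shrunken $A^+$ in $M$ depends only on $B$. Hence $Z\cup S^1\times D^3=\widehat B$ and $Z\cup S^2\times D^2=\widehat{E\cup B}$. Also $A^+\cup S^1\times D^3=\widehat A$ and $A^+\cup S^2\times D^2=\widehat{A\cup D}$. The two ways of gluing $S^2\times D^2$ correspond to the two parities of the gleam. Apply Lemma 2. ∎

## 2. Blocks and words

A *block* is a piece with two curves, its *ends*, whose exterior is $(T^2\times I)\#(\text{free})$. We identify slopes at the two ends through $T^2\times I$. The *order* of a block is the distance between its two meridians. Erasing an end gives a solid piece of the same order, and every solid piece arises in this way. Gluing an end of $A$ to an end of $B$ gives a block $AB$.

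Let $F$ be $D^4$ with the Hopf link. It has order 1, and erasing an end gives $D$. A block $FF$ is a disc bundle over $S^2$, with two fibre circles as ends and Euler number equal to $\pm$ its order. If the order is 1, it is a blow-up of $F$. If the order is 0, it is $S^2\times D^2$, and we call it $E$ again.

Given a slope $h$ on an oriented torus, write the other real slopes as $\mu+xh$, where $\mu\cdot h=1$. The *$h$-coordinate* $x$ is defined up to adding an integer. In it $h=\infty$, and $\Delta(h,\cdot)$ is the denominator. We orient the torus of a block as the boundary of the exterior of whatever is glued to its first end.

A *twist block* is a block $A$ with a slope $h$ at distance 1 from both meridians. Its *twist number* $k$ is the $h$-coordinate of the last meridian minus that of the first. It does not depend on which end is first, and $|k|$ is the order.

To *attach* $A$ along a curve $c$ in a torus, glue an end of $A$ to $c$, matching $h$ with the torus framing. On the boundary this performs $k$ Dehn twists about $c$ and adds a free summand. Let $O_c(A)$ be $O$ with $A$ attached along $c\subset\partial V\times\frac12$. It is a block whose meridians differ by $k$ in the $c$-coordinate. When $\Delta(c,f)=2$ we call it $\mathrm{Cab}(A)$. Its order is then $4|k|$.

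**Lemma 4.** Let $A,A'$ be twist blocks.

(a) If $\Delta(c,f)=1$, then $O_c(A)\cong A$ as blocks, with $c$ corresponding to $h$.

(b) Gluing $A$ to a core of $C$, matching $h$ with $c$, gives a block isomorphic to $A$.

(c) Attaching $A$ and $A'$ along parallel curves is the same as attaching one twist block $AA'$.

*Proof.* In (a) and (b) we add only a collar to $A$. The two remaining curves become the glued end of $A$ and its push-off of slope $h$. Since $h$ is a longitude of the complementary solid torus, the push-off is isotopic to the other end.

For (c), a thickened neighbourhood of the curve, with two parallel copies of it, is a piece $Y$. By (a), $Y$ with $A$ and $A'$ attached is $AA'$ with an end erased. Its meridians are integers in the $h$-coordinate. ∎

An *elementary expression* is a formula built from copies of $F$ by concatenation and Cab, with all gluings specified. The empty expression is $O$. In §3 we also allow an expression to contain one occurrence of a given extra block $A_0$. A *word* is either the whole expression or an argument of Cab. Its factors are its *letters*.

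An expression is *tight* if its block is not a blow-up of the block of an expression of the same kind with lexicographically smaller pair
$$(\text{number of Cabs},\ \text{number of }F\text{'s}).$$

Consider a word with $n$ letters, each being $F$ or a Cab of nonzero order. Let $f_0,\dots,f_n$ be the meridians at its junctions, including its ends. Put $d_j(\sigma)=|\det(f_j,\sigma)|$ and define complementary closed arcs of real slopes
$$I_j=\{d_j\le d_{j-1}\},\qquad J_j=\{d_{j-1}\le d_j\}.$$
In the $f_{j-1}$-coordinate, if $f_j=a/b$ then $I_j$ has centre $a/b$ and radius $1/b$. Therefore:

- For a letter $F$, $I_j=[m-1,m+1]$ with $m=f_j\in\mathbb Z$.
- For a letter $\mathrm{Cab}(A)$, $I_j$ has endpoints $c$ and $c\pm\frac1{2|k|}$, with $c\in\mathbb Z+\frac12$.

The same holds for $J_j$ in the $f_j$-coordinate. Call the word *reduced* if, for $0<j<n$, some integer lies weakly between $J_j$ and $I_{j+1}$ in the $f_j$-coordinate.

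A *unit* is a letter $F$, or a letter $\mathrm{Cab}(A)$ with $A$ of order 1. A *run about $h$* is a string of units whose meridians form a strictly monotone sequence of integers in the $h$-coordinate. Its units are twist blocks whose twist numbers have a common sign, the *sign* of the run.

**Lemma 5.**

(a) In a reduced word, $I_1\supset I_2\supset\cdots$, and $\Delta(f_0,f_j)$ is strictly increasing.

(b) A reduced word that is a twist block with slope $h$ is either a run about $h$, or is $FF$ with $f_1=h$.

(c) In an infinite reduced word, $\bigcap I_j$ is a single point $\lambda$. If $\lambda$ is rational, a tail of the word is a run about $\lambda$.

*Proof.* (a) The arcs $J_j$ and $I_{j+1}$ have disjoint interiors, so $I_{j+1}\subset I_j$. Hence once $d_j(\sigma)$ increases, it increases strictly from then on. Take $\sigma=f_0$.

(b) Since $d_0(h)=d_n(h)=1$, the last observation gives $d_j(h)\le1$ for all $j$. If $d_j(h)=0$, it also gives $j=n-1$, and by symmetry $j=1$. The word then has two letters of order 1, so it is $FF$.

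Otherwise $h$ is an integer endpoint of each $I_j$ in the $f_{j-1}$-coordinate, so every letter is a unit. In the $h$-coordinate the $I_j$ are nested half-lines, so the $f_j$ are monotone.

(c) A rational point interior to all $I_j$ would give an infinite strictly decreasing sequence $d_j$. So the intersection is a point. If $\lambda$ is rational, $d_j(\lambda)$ is eventually constant. Then $\lambda\in J_j\cap I_{j+1}$, so $\lambda$ is the separating integer and $d_j(\lambda)=1$. Conclude as in (b). ∎

**Lemma 6.** Let the block of a tight expression be embedded in an admissible manifold. Then every word whose letters are $F$'s and Cabs of nonzero order is reduced or equal to $E$. Moreover, every elementary Cab letter has nonzero order.

*Proof.* Suppose the reducedness condition fails at junction $j$. Use the $f_j$-coordinate.

*Two Cab letters.* Their slopes $c$ coincide. Lemma 4(c) merges them into one Cab, contradicting tightness.

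*A letter $\mathrm{Cab}(A)$ and a letter $F$.* The other meridian $m$ of $F$ satisfies $|c-m|=\frac12$, so $\Delta(c,m)=1$. Isotope the attaching curve of $A$ through the exterior of $F$ into a collar $O$ at the other end of $F$. By Lemma 4(a) this removes a Cab.

*Two letters $F$.* Their product has order 1 or 0. In the first case it is a blow-up of $F$, contradicting tightness. In the second case it is $E$. If the word has a further letter, the end of $E$ adjacent to that letter is torsion in the letter's homology. This end also bounds a fibre disc of $E$. So a rational 2-cycle meets the zero section of $E$ nontrivially, contradicting admissibility.

For the last assertion, use induction on the depth of nesting. By the first part and Lemma 5(a), an elementary argument of order zero is $O$ or $E$. But $\mathrm{Cab}(O)=O$ is not tight. The block $\mathrm{Cab}(E)$ has boundary $S^1\times S^2$ and $H_1=\mathbb Z/2$, contradicting Lemma 2. ∎

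In particular, inside an admissible manifold, the only tight elementary expression of order 1 is $F$.

**Lemma 7.** Inside an admissible manifold, attaching an elementary twist block $A$ along a 0-framed unknot only performs a blow-up. In particular, the block $O_f(A)$ is a blow-up of $O$.

*Proof.* The attachment is a boundary sum with an elementary block $AF$ of order 1, which is a blow-up of $D^4$. For the second statement, the ends of $O_f(A)$ are the cores of a genus one splitting of $S^1\times S^2$. They are standard up to a diffeomorphism, and this extends over $S^1\times D^3$. ∎

## 3. A normal form

A *normal presentation* is a tree of pieces, called *nodes*, with an elementary expression inserted in each edge.

**Proposition 8.** For each $v$ there are a number $K$ and a finite set of pieces with the following property. Every admissible $M$ with $sc(M)\le v$ is a blow-up of a connected sum of at most $K$ manifolds, each having a normal presentation with at most $K$ nodes from that set.

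*Proof.* **Step 1: simplification.** Order presentations by the number of pieces other than $D$ and $Y$, and then by the total number of pieces. Repeatedly apply the first available operation below.

1. Remove a standard piece that has an erased curve. A $Y$, or a $Y_{12}$ with its cable erased, is a collar. A $P$ exhibits $N$ as a boundary sum. A $D$ presents $S^4$ and is discarded. A $Y_{12}$ with its core erased, or a $P$ with two erased curves, would give $H_1\ne0$.
2. Remove a $P$ together with an adjacent $D$. Their union is a collar.
3. Apply Lemma 3 to a solid side of order 1 other than $D$.
4. Apply Lemma 3 to a solid side of order 0 that contains a $P$, if the other side is not $D$.

Each operation yields a smaller presentation, or two smaller presentations of connected summands. None creates special pieces. A final summand without special pieces has complexity zero, so it is a blow-up of $S^4$ by [M2] and admissibility. At most $v$ summands remain. Fix one, and choose a flow on it.

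**Step 2: the standard pieces.** Every $P$, $Y$ or $Y_{12}$ has an incoming edge, because its exterior has incompressible boundary.

No incoming slope is the fibre. For $Y_{12}$ this would produce an $\mathbb{RP}^3$ summand. For $P$ or $Y$, filling along the fibre gives a connected sum of two solid tori in which the fibre bounds discs. Another edge would then have a solid side containing this piece, of order 0 for $P$ or 1 for $Y$. Step 1 excludes both.

So the exterior filled along the incoming slopes is Seifert fibred. It is either a solid torus, with at most one singular fibre, or closed and free, with at most two. Hence there is at most one outgoing edge, and some incoming slope is at distance 1 from the fibre. For $P$ this gives a solid side of order 1, hence an adjacent $D$. Thus there are no pieces $P$.

**Step 3: nodes and branches.** Take as nodes the special pieces, the standard pieces with no outgoing edge, and the branch points of the subtree that these span. Since $\sum(\text{outdegree}-1)=-1$ over all pieces, the number of nodes is bounded in terms of $v$.

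Every other piece has exactly one outgoing edge. So the subtree consists of boundedly many directed paths between nodes, and the branches hanging from it are directed towards it.

At a $Y$ or $Y_{12}$ with an outgoing edge, let $A$ be an incoming side whose slope is at distance 1 from the fibre. Let $B$ be the other incoming side, if there is one. Regard both as blocks, so that $A$ is a twist block. By Lemma 4, the upstream side of the outgoing edge is obtained by erasing an end of
$$BA\ \ (\text{at }Y),\qquad \mathrm{Cab}(A)\ \ (A\text{ on the cable}),\qquad A\ \ (A\text{ on the core}).\tag{$*$}$$
By induction from the leaves, every hanging branch is an elementary expression with an end erased. We record such an erased end by a leaf node $O$.

**Step 4: paths.** Treat the directed paths one at a time. An initial string of pieces $Y$ at which the hanging branch plays the role of $A$ in $(*)$ is an elementary expression. If this string is the whole path, we are done.

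Otherwise, make the next piece $w$ a node, regarding $Y_{12}$ as $C$. By Lemma 4, $w$ and the side entering it along the path form a block $A_0$, whose ends are the other two curves of $w$. By $(*)$, the upstream side of the last edge of the path is an expression containing $A_0$ once, with an end erased. After blowing down, replace it by a tight expression.

If $A_0$ lies inside no Cab, the path is in normal form. If it lies inside exactly one, make the corresponding piece $C$ a node.

Suppose it lies inside at least two, and let $\mathrm{Cab}(A)$ be the innermost. Then $A$ has order at most 1. Otherwise the next argument containing it would be a reduced twist block (Lemma 6) with a Cab letter that is not a unit, contradicting Lemma 5(b). Apply Lemma 3 to the side $A$. In the first summand $A_0$ lies inside no Cab. In the second, $A$ is replaced by $F$, $O$ or $E$, so the expression becomes elementary.

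These changes preserve the flow elsewhere. Indeed, regard the rewritten part from $w$ onwards as a single piece. Filled along its incoming slope, its exterior is a solid torus with the same compressing slope as before. If we cut, the downstream part receives the same slope as before, and the upstream solid torus is closed up to $S^3$ or $S^1\times S^2$. So we may go on to the next path. Each path adds boundedly many nodes and at most one summand. ∎

## 4. Long Dehn fillings

A sequence of slopes approaches a rational slope $\lambda$ *with sign $\pm$* if its $\lambda$-coordinates tend to $\pm\infty$. Boundary tori carry the boundary orientation.

**Lemma 9.** Let $W$ be a connected 3-manifold bounded by a nonempty union of tori. On each torus take a sequence of slopes converging to a real slope, and different from that limit. Suppose all the resulting fillings are free. After passing to a subsequence, one of the following holds.

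(a) Some limit is a slope bounding a disc in $W$.

(b) $W$ has a summand $T^2\times I$ on whose two sides the limits are the same irrational point.

(c) The limits on two different tori cobound an annulus and are approached with opposite signs.

*Proof.* We may assume that the slopes on each torus are pairwise distinct. Replace $W$ by a prime summand with nonempty boundary.

If $W$ is a solid torus, the slopes are at distance at most 1 from its meridian. They converge to it, giving (a).

If $W=T^2\times I$, the two slopes are at distance at most 1 from each other, so their limits agree. If the limit is irrational, we have (b). If it is rational, their coordinates in a common orientation differ by at most 1, which gives (c).

Otherwise $W$ has incompressible boundary. We show, by induction on the number of JSJ pieces, that on two tori of $\partial W$ lying in one Seifert piece the slopes approach the fibre with opposite signs. This implies (c).

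Suppose this fails on every subsequence. Fill each JSJ piece along its tori in $\partial W$. Eventually hyperbolic pieces stay hyperbolic, by Thurston's Dehn filling theorem, and Seifert fibrations extend. Let $x_j$ be the fibre-coordinates of the slopes on a Seifert piece. We may assume each converges in $[-\infty,\infty]$. If some $x_j$ is always an integer, then $x_j\to\pm\infty$, and our supposition gives $|\sum x_j|\to\infty$.

If there is no JSJ torus, the fillings are Seifert fibrations of $S^3$ or $S^1\times S^2$. These have base $S^2$, at most two singular fibres, and Euler number of absolute value at most 1. Boundary tori and singular fibres of $W$ number at least three, so some $x_j$ is an integer along a subsequence. But the Euler number is $\text{const}+\sum x_j$, up to sign. This is a contradiction.

If there is a JSJ torus, some filled piece has compressible boundary, since a free manifold contains no incompressible torus. That filled piece is a fibred solid torus. Again some $x_j$ is an integer. So its meridians, with fibre-coordinate $\text{const}-\sum x_j$, converge to its fibre and differ from it. Remove this piece and use those meridians as filling slopes on the new boundary torus. Induction gives two tori as required in the remainder. Neither is the new torus, because fibres do not match across a JSJ torus. This contradicts the supposition. ∎

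## 5. Proof of Theorem A

Fix $K$ and the finite set of nodes from Proposition 8. Give a normal presentation the lexicographic cost
$$\Big(\text{number of Cabs},\ \ \text{number of }F\text{'s},\ \ \prod(1+|t|)\Big),$$
where $t$ runs over all its gleams. Call it *minimal* if no normal presentation with the same nodes, of the same manifold or a blow-down of it, costs less. By Proposition 8, it suffices to show that there are only finitely many minimal presentations of admissible manifolds.

Suppose there is an infinite sequence of distinct ones. We pass to subsequences freely, and assume that the tree of nodes is fixed. All expressions are tight. For bookkeeping, treat an edge expression equal to $E$ as an extra node. By Lemma 6, all edge words are then reduced.

Record each edge word as its alternating list of gluings and letters, including the gluings to the two nodes. Each list is either constant along the sequence or *varying*, meaning that its values are pairwise distinct. Unite the nodes joined by constant lists into *clusters*. The clusters are fixed pieces. They form a tree whose edges are the varying ones, and there is at least one such edge.

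The exterior of an elementary block is $T^2\times I$. Hence Lemma 1 gives one slope $s$ on each varying edge, depending on the term of the sequence, such that:

- $s$ bounds a disc in the exterior of one side of the edge;
- the exterior of each cluster, filled along these slopes, is free.

### Step 1. Limits along an edge

*Claim.* Each varying edge has an end such that, on the boundary torus of the cluster at that end, $s$ converges to a point $\lambda$ of one of the following types.

- **(G)** $\lambda$ is rational. An annulus in the exterior of the expression joins it to the meridian of a gluing whose gleam tends to $\pm\infty$.
- **(R)** $\lambda$ is rational. Such an annulus joins it to the slope $h$ of a run of at least three units. If $s\ne\lambda$, then $s$ approaches $\lambda$ with the sign of the run.
- **(I)** $\lambda$ is irrational. The words converge entry by entry to an infinite reduced word with $\bigcap I_j=\{\lambda\}$.

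We first choose the end from which to read the word.

If the length tends to infinity, let $m$ index a middle letter. If the length is constant and some letter varies, let $m$ index that letter. In both cases $s\in I_m$ or $s\in J_m$. Reversing the word exchanges these arcs, so choose the direction in which $s\in I_m$.

In the remaining case only gluings vary. Choose a junction $m$ whose gleam tends to $\pm\infty$. The two framings there give $f_m$-coordinates of $s$ that differ by the gleam. So, for one of them, $s\to f_m$. Read from that side. If $m\ge1$, then $J_m$ is a fixed bounded interval, so again $s\in I_m$.

In all cases $s\in I_j$ for $1\le j\le m$, by Lemma 5(a). After a diagonal argument there are three possibilities.

*Every entry is eventually constant.* Then the length tends to infinity, and Lemma 5(c) gives (I) or (R).

*The first varying entry is the gluing at junction $j$.* Either this is the junction chosen above, or $s\in I_{j+1}$. In the latter case, $I_{j+1}$ is uniformly bounded in the coordinate given by the framing of letter $j+1$. It therefore escapes to infinity in the coordinate given by the preceding framing. In both cases $s\to f_j$, giving (G).

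*The first varying entry is letter $j$, equal to $\mathrm{Cab}(A)$.* By Lemmas 5 and 6, $A$ is either a run of letters $F$ and $\mathrm{Cab}(F)$, or $FF$ with middle meridian $h$. Only finitely many such expressions have a given twist number, since matching the slopes $h$ determines the gleams in a run. So $|k|\to\infty$. In the $c$-coordinate, $I_j$ is the half-line beyond $f_{j-1}+k/2$ in the direction of $k$. Thus $s\to c$. We have (R) if $A$ is a run and (G) if $A=FF$. This proves the claim.

Direct each varying edge towards its chosen end, and let $W$ be the exterior of a sink cluster. The claim applies at every boundary torus of $W$.

### Step 2. Two moves

*Moving a unit.* By Lemma 4(a), a unit $U$ of a run about $h$ equals $O_h(U)$. We may detach $U$ and isotope its attaching curve along any annulus of that slope. The annulus induces the torus framing. Removing or inserting units about $h$ keeps an argument of Cab a twist block.

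*Twisting along a sphere.* Suppose a sphere in the boundary of a piece meets its link transversely, either in one point or in two points on different curves. The double rotation twist along the sphere, about an axis through these points, is isotopic to the identity. So it extends over the piece. It preserves the curves and changes each affected framing by $\pm2$. We can therefore change the corresponding gleams by $\pm2$ without changing $N$.

### Step 3. No limit bounds a disc

Suppose a limit $\lambda$ bounds a disc in the exterior of either side of its edge.

In type (R), a unit is then attached along a 0-framed unknot, and Lemma 7 deletes it. In type (G), the disc, the annulus and a meridian disc form a sphere meeting the curve with large gleam once. Twisting reduces that gleam. Both contradict minimality.

In particular $s\ne\lambda$. So Lemma 9 applies to $W$, and its case (a) is impossible.

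### Step 4. Case (c) of Lemma 9

Two rational limits cobound an annulus and are approached with opposite signs.

*Both have type (G).* The annuli and two meridian discs form a sphere in the boundary of the piece lying between the two large gleams $t,t'$. Twisting replaces them by gleams of absolute value at most $1$ and $|t|+|t'|$. This lowers the cost, because eventually
$$2(1+|t|+|t'|)<(1+|t|)(1+|t'|).$$

*One has type (R) and one has type (G).* Move a unit $U$ to the gluing with large gleam. There it becomes $O_f(U)$, and Lemma 7 deletes it.

*Both have type (R).* The two runs have opposite signs. Move a unit from one into the other. The numbers of Cabs and $F$'s are unchanged. The receiving word has more than two letters. It is not reduced, by Lemma 5(b), because the meridians of the enlarged string are not monotone. By Lemma 6 its expression is not tight, so the cost can be lowered.

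### Step 5. Case (b) of Lemma 9

Two infinite reduced words, with meridians $f_i$ and $g_j$, have the same irrational limit $\lambda$. We compare their slopes through the summand $T^2\times I$. Any finite set of their letters occurs in all late terms of the sequence. Hence the following configurations are impossible.

1. **$f_i=g_j$ with $i\ge1$.** An annulus and two meridian discs would form a sphere of square zero meeting the curve at junction $i$ once. That curve is torsion in both adjacent letters. This gives a rational 2-cycle meeting the sphere nontrivially, contradicting admissibility.

2. **Some $g_j$ is an endpoint $h$ of $I_i$, where letter $i$ of the first word is $F$.** This $F$ is a twist block with slope $h$. Move it to junction $j$ of the second word and delete it by Lemma 7.

3. **A letter $\mathrm{Cab}(A)$ of either word has slope $c$ at distance at most 1 from a meridian of the other word.** Move $A$ to that junction. Lemma 4(a) or Lemma 7 removes a Cab.

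Choose $i\ge1$ so large that $g_0\notin I_i$, and use the $f_i$-coordinate. Then $g_0$ is interior to $J_i$ and $\lambda$ is interior to $I_{i+1}$. Among the integers weakly between $J_i$ and $I_{i+1}$, let $m$ be the one closest to $I_{i+1}$. If letter $i+1$ is $F$, then $m$ is an endpoint of $I_{i+1}$. Otherwise $m=c\pm\frac12$, so $\Delta(m,c)=1$. By (1)–(3), no $g_j$ equals $m$ or $\infty$.

Since $g_j\to\lambda$, the Farey edge $\{m,\infty\}$ separates two consecutive meridians $g_j,g_{j+1}$. Farey edges do not cross, so the letter between them is not $F$. It is a Cab, with some slope $c'$.

In the $c'$-coordinate, $g_j$ and $g_{j+1}$ are half-integers. A Farey edge with an endpoint of denominator at least 2 bounds an interval whose interior contains only denominators at least 3. Such an edge cannot separate two half-integers. Thus $\Delta(c',f_i)\le1$, contradicting (3).

All cases of Lemma 9 are impossible. This proves Theorem A. ∎

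## 6. The remaining statements

We use three known facts.

- If $b^+\ge2$, a sphere of square zero and infinite order in homology forces the Seiberg–Witten invariants to vanish [FS1].
- A symplectic 4-manifold containing such a sphere is rational or ruled [L].
- The Seiberg–Witten invariants vanish if a lens space or $S^3$ splits the manifold into two parts with $b^+>0$ [KMOS].

**Proof of Corollary B.** An irreducible manifold is a blow-up at no more than one point. So Theorem A gives finiteness for irreducible admissible manifolds. It also gives finiteness for admissible manifolds with fixed $b_2$.

The manifolds listed in the corollary are admissible, except for rational surfaces, of which only $\mathbb{CP}^2$ and $S^2\times S^2$ are irreducible. Knot surgery gives infinitely many smooth structures on K3 with nonzero Seiberg–Witten invariants [FS2], so their complexities are unbounded. ∎

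**Proof of Theorem C.** The manifold $M$ is admissible. Take the presentation given by a shadow $X$ realising $sc^*(M)$. Every edge has a solid side $A$, by Lemma 1.

If the order of $A$ is nonzero, adding 3-handles to $A$ gives a submanifold bounded by a lens space or $S^3$, with the other side in its complement. If the order is zero, Lemma 3 places the two sides in different connected summands. In both cases one side has negative semidefinite intersection form.

Direct each edge away from such a side. Let $X_0\subset X$ be the part of the shadow corresponding to a sink. The sides around it are disjoint and negative semidefinite. Their rational homology spans a subspace of $H_2(X;\mathbb Q)$ of codimension at most $\dim H_2(X_0,\partial X_0;\mathbb Q)$. Since $H_2(X)\to H_2(M)$ is onto,
$$b^+(M)\le\dim H_2(X_0,\partial X_0;\mathbb Q).$$

For a standard piece this dimension is at most 2. Suppose $X_0$ has $m\ge1$ vertices. Near one vertex, relative 2-cycles form a 3-dimensional space. Along a spanning tree of the singular graph, each further vertex adds at most one parameter, since the three coefficients along the joining edge are already known. So the dimension is at most $m+2\le sc^*(M)+2$.

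Finally, $b^+(E(n))=2n-1$, and $E(n)$ has a nonzero Seiberg–Witten invariant for $n\ge2$. ∎

**Proof of Theorem D.** Let $\gamma$ be a coordinate circle in $T^4$. The 0-, 1- and 2-handles of $T^4\setminus\nu(\gamma)$, with a parallel copy of $\gamma$, form a solid piece of order zero. By [T], it is the thickening of a simple polyhedron bounded by that curve.

Attach $j$ copies of $Y_{12}$ in succession, each along its cable, and then a Möbius band. Each side remains solid of order zero, and the final boundary is free. As in the proof of Lemma 3, we obtain a shadow of
$$M_m=(T^4\setminus\nu(\gamma))\ \cup\ (S^1\times S^3\setminus\nu(t^m)),\qquad m=2^{j+1},$$
where $t$ generates $\pi_1(S^1\times S^3)$. Its number of vertices does not depend on $j$.

The group $\pi_1(M_m)=\mathbb Z^4*_{\gamma=t^m}\langle t\rangle$ has centre $\langle\gamma\rangle$, with quotient $\mathbb Z^3*\mathbb Z/m$. So the $M_m$ are distinct.

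We have $\chi=0$ and $b_1=4$, so $b_2=6$. The map $T^4\to T^4$ that multiplies the $\gamma$-coordinate by $m$ induces a map $M_m\to T^4$ of degree $m$, sending the second part to a circle. Hence products of degree-one classes span $H^2(M_m;\mathbb Q)$, and some fourfold product is nonzero.

In any connected sum decomposition of $M_m$, one summand is simply connected, because the centre is nontrivial. Its second cohomology is orthogonal to all products of degree-one classes, so it vanishes. Thus $M_m$ is irreducible.

In the double of a 2-handlebody, all degree-one classes are pulled back from a 2-complex, so their triple products vanish. Hence no $M_m$ is such a double. Infinitely many of the $M_m$ have the same complexity, which disproves Conjecture II. ∎
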